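\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\renewcommand{\phi}{\varphi}
\newcommand{\U}{\mathfrak U}
\newcommand{\N}{\mathfrak N}
\newcommand{\meet}{\sqcap}
\newcommand{\Inv}{\operatorname{\widetilde{Inv}}}
\newcommand{\pfin}{\mathscr P_{\mathrm{fin}}}
\newcommand{\doms}{\mathrel{\ge_{\mathrm D}}}
\newcommand{\domeq}{\mathrel{\sim_{\mathrm D}}}
\newcommand{\free}{\mathrel{\downarrow}}
\newcommand{\DMT}{\mathsf{DMT}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{eg}[defin]{Example}
\newtheorem{rem}[defin]{Remark}
\newtheorem{fact}[defin]{Fact}
\newtheorem{alphthm}{Theorem}
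\renewcommand{\thealphthm}{\Alph{alphthm}}

\title{Weak binarity and domination in separated expansions of meet-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Call an expansion of a meet-tree \emph{separated} if every definable relation between a closed cone and its complement is a finite union of rectangles. This covers all meet-trees, with arbitrary colours and with relations of any arity on sets of open cones. We reduce weak binarity, well-definedness of the domination monoid, and the computation of that monoid to the structures induced on sets of open cones. Separation is necessary and sufficient for the summands of our decomposition to be orthogonal. We also compute the domination monoid of every monadically NIP theory.
\end{abstract}

Saw a branch off a tree, and the two pieces will have little to say about each other. This paper is about what follows when the same is true of a first-order structure carried by the tree.

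Our trees are \emph{meet-trees}, and we study their global invariant types up to \emph{domination}. The resulting poset $\Inv(\U)$ inherits a monoid structure from the tensor product in some theories but not in all, and \emph{weak binarity} is enough to ensure that it does~\cite{prod}. In~\cite{men}, Mennuni proved weak binarity for the \emph{binary cone-expansions} of the theory $\DMT$ of dense meet-trees. These are the expansions, with quantifier elimination, by unary predicates and by binary relations on the sets $O_g$ of open cones above a point $g$. When there are no unary predicates, he also showed that $\Inv(\U)\cong\pfin(X)\oplus\bigoplus_g\Inv(O_g)$, for a set $X$ of cuts in the underlying tree. The proof passes through the reduct to $\DMT$, and he observed that unary predicates obstruct this step, since the reduct of an invariant type may then fail to be invariant. Relations of higher arity on open cones, as in~\cite{ek,che}, are not covered either.

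Here we remove all of these assumptions: density, infinite ramification, the bound on arities, quantifier elimination, and the absence of unary predicates. We ask only that the expansion be \emph{separated}, in the sense of the abstract. This is an analogue for trees of the linear finiteness condition of Tanovi\'c, Moconja and Ili\'c~\cite{tmi}.

In Section~\ref{sec:prelim} we fix notation and define the \emph{site} of a point, which records where it sits with respect to the monster model $\U$. In Section~\ref{sec:sep} we show that separation is exactly what prevents different sites from interacting. By a \emph{cone-expansion} we mean any expansion by unary predicates and by relations on sets of open cones (Definition~\ref{def:cone}).

\begin{alphthm}[Theorem~\ref{thm:sep} and Proposition~\ref{pr:cone}]
An expansion of a meet-tree is separated if and only if any two invariant types with no site in common are weakly orthogonal. Every cone-expansion of every meet-tree is separated.
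\end{alphthm}

\noindent Equip $O_g$ with all relations definable over $g$. In Section~\ref{sec:wb} we describe this structure explicitly for cone-expansions, and prove the following criterion.

\begin{alphthm}[Theorem~\ref{thm:wb}]
A separated expansion of a meet-tree is weakly binary if and only if every $O_g$ is.
\end{alphthm}

\noindent In the theories of~\cite{men} every $O_g$ is binary, so the weak binarity theorem proved there is a special case. Our main result comes in Section~\ref{sec:dom}.

\begin{alphthm}[Theorem~\ref{thm:dom}]
In every separated expansion of a meet-tree there is an isomorphism of posets
\[\Inv(\U)\cong\pfin(X)\oplus\bigoplus_{g\in\U}\Inv(O_g),\]
where $X$ consists of the nonprincipal ideals and the nonprincipal filters of $\U$ which are small unions of definable sets. The domination monoid of $\U$ is well-defined if and only if that of every $O_g$ is, and then this is an isomorphism of monoids.
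\end{alphthm}

\noindent These results need the tree to be definable. In Section~\ref{sec:mnip} we extend the computation for pure dense meet-trees in~\cite{men} to a class in which no tree is given, and which contains all reducts of coloured meet-trees.

\begin{alphthm}[Theorem~\ref{thm:mnip}]
If $T$ is monadically NIP, then $\Inv(\U)\cong\pfin(X)\oplus\bigoplus_Y\mathbb N$. Here $Y$ is the set of classes of nonrealised generically stable $1$-types, and $X$ is the set of classes of the other nonrealised invariant $1$-types.
\end{alphthm}

\noindent The closest earlier work on this last point is that of Chernikov~\cite{che} and Laskowski~\cite{las} on triviality of forking. In particular, Laskowski splits an invariant type into orthogonal finitely satisfiable, generically stable and definable parts. We use two of his arguments, and say so where they occur.

\section{Preliminaries}\label{sec:prelim}
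\subsection{Invariant types}
Let $T$ be a complete one-sorted theory with infinite models, $\kappa>|T|$ a strong limit cardinal, and $\U\models T$ a $\kappa$-saturated and strongly $\kappa$-homogeneous model. A set is \emph{small} iff its size is less than $\kappa$, and $A$ always denotes a small subset of $\U$. Types over $\U$ are called \emph{global}. We realise them in a model $\N\succ\U$ which is $|\U|^+$-saturated and strongly $|\U|^+$-homogeneous. Tuples are finite, and \emph{definable} means definable with parameters from $\U$. We identify a definable set $Z$ with its points in $\N$, and write $Z(\U)$ for $Z\cap\U$.

A global type $p$ is \emph{$A$-invariant} iff it is fixed by $\Aut(\U/A)$, and \emph{invariant} iff this holds for some $A$. It then has a unique $A$-invariant extension to $\N$, whose restriction to a set $B$ we denote by $p\mid B$. If $a\models p$, we write $a\free b$ iff $a\models p\mid\U b$. In this case $\tp(ab/\U)$ is denoted by $p\otimes\tp(b/\U)$. The product $\otimes$ is associative and preserves invariance; see~\cite[Chapter~2]{guide}. We write $p^{(n)}$ for the $n$-th power of $p$. Two invariant types \emph{commute} iff $p(x)\otimes q(y)=q(y)\otimes p(x)$. Two global types are \emph{weakly orthogonal} iff $p(x)\cup q(y)$ is complete; if they are invariant, they then commute.

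The next two definitions are as in~\cite{prod}, the first being phrased in terms of realisations.

\begin{defin}
Write $a\rhd b$ iff there is $A$ such that $b'\equiv_{Aa}b$ implies $b'\equiv_\U b$; equivalently, such that $\tp(a/\U)\cup\tp(ab/A)\vdash\tp(b/\U)$. We say that $p$ \emph{dominates} $q$, written $p\doms q$, iff $a\rhd b$ for some $a\models p$ and $b\models q$. Mutual domination is denoted by $\domeq$, and $\Inv(\U)$ is the poset of $\domeq$-classes of invariant types. The \emph{domination monoid is well-defined} iff $\otimes$ is monotone with respect to $\doms$ in both arguments.
\end{defin}

\begin{defin}
We call $T$, or $\U$, \emph{weakly binary} iff for all $a,b$ with invariant global types there is $A$ such that
\begin{equation}\tag{$\dagger$}\label{eq:wb}
\tp(a/\U)\cup\tp(b/\U)\cup\tp(ab/A)\vdash\tp(ab/\U).
\end{equation}
\end{defin}

\begin{fact}[{\cite[Corollary~1.30]{prod}}]\label{fact:wd}
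Weak binarity implies that the domination monoid is well-defined.
\end{fact}

\begin{lemma}\label{lem:basic}
The relation $\rhd$ is transitive. Moreover, suppose that $\tp(a/\U)$ is invariant and $a\rhd b$.
\begin{enumerate}
\item The type $\tp(b/\U)$ is invariant.
\item If $a\free b$, then $b\in\U$.
\item If $T$ is weakly binary and $a\rhd c$, then $a\rhd bc$.
\end{enumerate}
\end{lemma}
\begin{proof}
These are standard. Let $A$ witness $a\rhd b\rhd c$, and let $c'\equiv_{Aa}c$. Choose $b'$ with $b'c'\equiv_{Aa}bc$. Then $b'\equiv_\U b$, hence $c'\equiv_\U c$.

Now let $A$ witness both $a\rhd b$ and the invariance of $\tp(a/\U)$. The group $\Aut(\U/A)$ fixes $\tp(a/\U)\cup\tp(ab/A)$, which gives~(1). For~(2), take $b'\in\U$ with $b'\equiv_A b$. Then $b'\equiv_{Aa}b$, so $b'\equiv_\U b$ and $b=b'$. Part~(3) follows from~(1) and~\eqref{eq:wb}.
\end{proof}

Coordinates lying in $\U$ may be absorbed into $A$, and affect none of the notions above. In Sections~\ref{sec:sep} to~\ref{sec:dom} we delete them when decomposing a type. The realised types, including that of the empty tuple, form the least class in $\Inv(\U)$.

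\subsection{Meet-trees}
A \emph{meet-tree} is a poset in which the elements below any point form a chain, and any two points $a,b$ have an infimum $a\meet b$. Until the end of Section~\ref{sec:dom}, models of $T$ are expansions of meet-trees.

The \emph{closed cone} above $g$ is $G_g=\{x\mid x\ge g\}$. The \emph{open cones} above $g$ are the classes of the equivalence relation $x\meet y>g$ on $\{x\mid x>g\}$. If $g\in\U$, an open cone of $\N$ above $g$ is \emph{new} iff it is disjoint from $\U$.

A \emph{filter} is a nonempty set which is closed upwards and under meets. Both kinds of cones are filters. An \emph{ideal} is a nonempty chain which is closed downwards. A filter is \emph{principal} iff it has a minimum, and an ideal iff it has a maximum.

\begin{lemma}\label{lem:filters}
Let $F$ be a filter and $b\in F$.
\begin{enumerate}
\item Every filter $F'$ containing $b$ is comparable with $F$ under inclusion.
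\item If $e<b$ and $e\notin F$, then $F$ is contained in the open cone of $b$ above $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $f\in F\setminus F'$, and let $f'\in F'$. We cannot have $f'\meet b\le f\meet b$, so $f\meet b<f'\meet b\le f'$ and $f'\in F$.

(2) If $f\in F$, then $f\meet b$ lies in $F$ and is comparable with $e$, so $f\meet b>e$.
\end{proof}

\begin{defin}
The \emph{site} $s(b)$ of a point $b\in\N$ is the set of definable filters containing $b$. A site is a \emph{graft} iff it is not the site of a point of $\U$. For a site $s$, let $Z_s=\{b\in\N\setminus\U\mid s(b)=s\}$.

If $b\models p$, we write $b^s$ for the subtuple of $b$ lying in $Z_s$, and $p^s$ for its global type. The \emph{sites of $p$} are those $s$ for which $b^s$ is nonempty.
\end{defin}

The word ``graft'' is borrowed from~\cite{men}, where it is defined through the reduct to $\DMT$. Using all definable filters instead is what will let us handle unary predicates.

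\begin{lemma}\label{lem:sites}
If $g\in\U$, then $Z_{s(g)}$ is the union of the new open cones above $g$. If $s$ is a graft, then $Z_s=V\setminus W$, where $V$ is a filter of $\N$ and $W$ is a filter of $\N$ or is empty.
\end{lemma}
\begin{proof}
A point of $Z_{s(g)}$ lies in $G_g\setminus\{g\}$. Its open cone above $g$ is new, as otherwise that cone would be a definable filter omitting $g$. Conversely, let $b$ lie in a new open cone $K$ above $g$. Clearly $s(g)\subseteq s(b)$. A filter $F\in s(b)\setminus s(g)$ would be contained in $K$ by Lemma~\ref{lem:filters}, which is impossible since $F(\U)\neq\emptyset$.

Let $s$ be a graft, and let $V=\bigcap s$, a filter. Let $\mathcal F$ be the family of definable filters which meet $V$ and are not in $s$, and put $W=\bigcup\mathcal F$. Then $V\setminus W$ is the set of points with site $s$. Thus $Z_s=V\setminus W$ and $V\cap\U\subseteq W$. Each $F\in\mathcal F$ is comparable with every member of $s$ and contains none of them, so $F\subseteq V$.

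Given $F,F'\in\mathcal F$, pick $d\in F(\U)$ and $d'\in F'(\U)$. Then $d\meet d'\in V\cap\U$ lies in some $F''\in\mathcal F$, which meets both $F$ and $F'$. By two applications of Lemma~\ref{lem:filters}(1), one of $F,F',F''$ contains the other two. So $\mathcal F$ is directed, and its union is a filter or is empty.
\end{proof}

\section{Separated expansions}\label{sec:sep}
\begin{defin}
A subset $Y$ of a structure $M$, not necessarily definable, is \emph{separated} iff for every formula $\phi(x;y)$ the tuples from $Y$ realise only finitely many $\phi$-types over $M\setminus Y$. The theory $T$ is a \emph{separated expansion of a meet-tree} iff in each of its models all closed cones are separated.
\end{defin}

Equivalently, the relation defined by $\phi$ on $Y^{|x|}\times(M\setminus Y)^{|y|}$ is a finite union of rectangles $P\times Q$. Hence complements of separated sets are separated. So are finite sets. It makes no difference to allow parameters in $\phi$, since each of them may be added to $x$ or to $y$ according to the side on which it lies.

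\begin{lemma}\label{lem:sep}
\leavevmode
\begin{enumerate}
\item The separated subsets of $\N$ form a Boolean algebra.
\item Let $Y$ be definable and separated, $a$ a tuple from $Y$, and $b$ a tuple from $\N\setminus Y$. Then $\tp(a/\U)$ and $\tp(b/\U)$ are weakly orthogonal.
\item Let $Y\subseteq\N\setminus\U$ be separated. There is $A$ such that tuples from $Y$ with the same type over $A$ have the same type over $\U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Y,Z$ be separated. It suffices to consider formulas $\phi(x;y,z)$ with $x$ ranging over $Y\cap Z$, $y$ over $Y\setminus Z$, and $z$ over $\N\setminus Y$. Since $Y$ is separated, there are finitely many values $e^0,\dots,e^m$ of $z$ such that every instance $\phi(x;y,e)$ agrees on $Y$ with some $\phi(x;y,e^l)$. Since $Z$ is separated, tuples from $Z$ realise finitely many $\phi(x;y,e^l)$-types over $\N\setminus Z$, for each $l$. So $Y\cap Z$ is separated.

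(2) Let $\phi(x;y)$ be over $\U$. Having the same $\phi$-type over $\N\setminus Y$ is a definable equivalence relation on $Y^{|x|}$ with finitely many classes. Thus $\tp(a/\U)$ says that $x$ is equivalent to a certain $a'\in\U$, and $\tp(b/\U)$ decides $\phi(a';y)$.

(3) For each $\phi$ without parameters, tuples from $Y$ realise finitely many $\phi$-types over $\U$. Put in $A$ finitely many parameters which tell them apart. Then $|A|\le|T|$.
\end{proof}

\begin{lemma}\label{lem:graftsep}
If $T$ is separated, then every filter of $\N$ is separated. Consequently, for every graft $s$ there is $A$ such that tuples from $Z_s$ with the same type over $A$ have the same type over $\U$.
\end{lemma}
\begin{proof}
Fix $\phi$. By compactness there is $n$ such that, for every $g$, at most $n$ $\phi$-types over $\N\setminus G_g$ are realised in $G_g$. Any $n+1$ tuples from a filter $F$ lie in some $G_g\subseteq F$. Two of them have the same $\phi$-type over $\N\setminus G_g$, hence over $\N\setminus F$. The second statement now follows from Lemmas~\ref{lem:sites} and~\ref{lem:sep}.
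\end{proof}

\begin{thm}\label{thm:sep}
For any expansion $T$ of a meet-tree, the following are equivalent.
\begin{enumerate}
\item $T$ is separated.
\item Any two global types with no site in common are weakly orthogonal.
\item Any two invariant types with no site in common are weakly orthogonal.
\end{enumerate}
If these hold, every global type $p$ with no realised coordinate is implied by $\bigcup_s p^s$.
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$. Distinct sites differ on a definable filter. So some Boolean combination of definable filters contains all nonrealised coordinates of the first type and none of the second. Apply Lemmas~\ref{lem:graftsep} and~\ref{lem:sep}. The implication $(2)\Rightarrow(3)$ is trivial, and the last sentence follows from~(2) by induction on the number of sites.

$(3)\Rightarrow(1)$. If $T$ is not separated, by saturation there are $g\in\U$ and $\phi(x;y)$ such that $G_g(\U)$ realises infinitely many $\phi$-types over $\U\setminus G_g$. By pigeonhole, we may choose inductively tuples $a^i,c^i$ from $G_g(\U)$ and $b^i$ from $\U\setminus G_g$, for $i<\omega$, such that $\phi(a^i;b^j)\leftrightarrow\phi(c^i;b^j)$ holds for $j<i$ and fails for $j=i$. Along a nonprincipal ultrafilter on $\omega$, form the global types
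\[\lim_i\tp(a^ic^ib^i/\U)\qquad\text{and}\qquad\lim_j\lim_i\tp(a^ic^ib^j/\U).\]
They have the same restrictions $p(x,x')$ and $q(y)$, and disagree on $\phi(x;y)\leftrightarrow\phi(x';y)$. The types $p,q$ are invariant over the countably many points chosen. Finally, $G_g$ belongs to every site of $p$ and to no site of $q$.
\end{proof}

\begin{defin}\label{def:cone}
A \emph{cone-expansion} of a meet-tree is an expansion by any family of relations $R_j(z;x_1,\dots,x_{n_j})$, with $n_j\ge0$, such that
\begin{enumerate}
\item $R_j(z;x)$ implies $x_i>z$ for all $i$, and
\item if $x_i\meet x_i'>z$ for all $i$, then $R_j(z;x)\leftrightarrow R_j(z;x')$.
\end{enumerate}
If every $n_j$ is $0$, we speak of a \emph{coloured meet-tree}.
\end{defin}

A binary relation $R(x,y)$ on open cones, in the sense of~\cite{men}, is interdefinable with the relation $z=x\meet y\wedge R(x,y)$, which is of this form.

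\begin{pr}\label{pr:cone}
Every cone-expansion of a meet-tree is separated, and so is each of its reducts retaining the tree.
\end{pr}
\begin{proof}
We argue as in the Feferman--Vaught theorem for disjoint unions~\cite{fv}. As $\meet$ is definable from $<$, we may use the relational language $\{<\}\cup\{R_j\}_j$. Fix $g$, and assign each variable to one side, $G_g$ or its complement.

If $x\in G_g$ and $z\notin G_g$, then $x\le z$ is false, and $z<x$ is equivalent to $z<g$. If $z\in G_g$, then $R_j(z;x)$ is false unless all $x_i$ are in $G_g$. If $z\notin G_g$, then the truth value of $R_j(z;x)$ is unchanged when each $x_i\in G_g$ is replaced by $g$. Hence every atomic formula defines a rectangle. Finite unions of rectangles are closed under Boolean operations and under quantification over either side, so we conclude by induction on formulas. The statement on reducts is immediate.
\end{proof}

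\section{Weak binarity}\label{sec:wb}
In this section and the next, $T$ is a separated expansion of a meet-tree unless we say otherwise. For $g\in\U$, let $O_g$ be the set of open cones of $\U$ above $g$, with all relations definable over $g$ in $\U^{\mathrm{eq}}$. Let $\rho_g$ send each $x>g$ to its open cone, and let it act on tuples coordinatewise. The structure $O_g$ inherits $\kappa$-saturation and strong $\kappa$-homogeneity, and we use it as the monster model of its theory. If it is finite or empty, it counts as weakly binary, with trivial monoid.

\begin{lemma}\label{lem:stemb}
Every definable $S\subseteq O_g^n$ is definable in the structure $O_g$, with parameters.
\end{lemma}
\begin{proof}
Work in $\U$, and let $\phi(x;u)$ define $\rho_g^{-1}(S)$. Let $k$ list the open cones above $g$ which contain a coordinate of $u$. The union $Y$ of the other open cones above $g$ is separated, being obtained from $G_g$ by removing $g$ and finitely many filters.

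Let $\sigma\in\Aut(\U/gk)$. The tuple $\sigma(u)$ lies outside $Y$, and represents the cones in $k$ in the same way as $u$ does. Hence $\sigma(S)$ is determined by the traces on $Y$ of the finitely many formulas obtained from $\phi(x;\sigma(u))$ by substituting coordinates of $\sigma(u)$ for some of the variables $x_i$. By separation, there are finitely many possibilities for these traces. So $S$ has finitely many conjugates over $gk$. Choose a finite $B\subseteq O_g$ such that these conjugates have distinct intersections with $B^n$. Then $S$ is fixed by $\Aut(\U/gkB)$, hence definable over $gkB$.
\end{proof}

\begin{rem}\label{rem:translate}
By the lemma, global types of tuples of open cones above $g$ are the same thing as types over the structure $O_g$. Moreover, for every $A$ there is a small $B\subseteq O_g$ such that the type of such a tuple over $gB$ implies its type over $A$. Conversely, every small $B\subseteq O_g$ is definable over some $A$. So, for these types, invariance, domination and~\eqref{eq:wb} have the same meaning in $O_g$ as in $\U^{\mathrm{eq}}$. So does $\otimes$, because $\phi(x,y)\in p\otimes q$ iff $\phi(x,l)\in p$ for $l\in O_g$ realising a large enough small restriction of $q$.
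\end{rem}

\begin{lemma}\label{lem:sprout}
Let $g\in\U$ and let $b$ be a tuple from $Z_{s(g)}$. There is $A\ni g$ such that, if $b'\equiv_A b$ and $\rho_g(b')\equiv_\U\rho_g(b)$, then $b'\equiv_\U b$. In particular $b\rhd\rho_g(b)\rhd b$, and $\tp(b/\U)$ is invariant if and only if $\tp(\rho_g(b)/\U)$ is.
\end{lemma}
\begin{proof}
The union $Y$ of the cones listed in $\rho_g(b)$ is separated and disjoint from $\U$. Take $A\ni g$ as in Lemma~\ref{lem:sep}(3). After applying an automorphism over $\U$, we may assume $\rho_g(b')=\rho_g(b)$. Then $b'$ is a tuple from $Y$, so $b'\equiv_\U b$. The statement on invariance follows from Lemma~\ref{lem:basic}.
\end{proof}

\begin{thm}\label{thm:wb}
A separated expansion of a meet-tree is weakly binary if and only if $O_g$ is weakly binary for every $g\in\U$.
\end{thm}
\begin{proof}
Assume that every $O_g$ is weakly binary, and let $a,b$ have invariant types. Suppose that $a'\equiv_\U a$, $b'\equiv_\U b$ and $a'b'\equiv_A ab$. By Theorem~\ref{thm:sep} it is enough to show, for $A$ large enough depending only on $a,b$, that $(a'b')^s\equiv_\U(ab)^s$ for each of the finitely many sites $s$ involved. If $s$ is a graft, this is Lemma~\ref{lem:graftsep}. If $s=s(g)$, then weak binarity of $O_g$ gives $\rho_g((a'b')^s)\equiv_\U\rho_g((ab)^s)$, and Lemma~\ref{lem:sprout} applies.

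Conversely, assume that $T$ is weakly binary. Let $k,l$ be tuples of new open cones above $g$ with invariant types, and choose $a,b$ with $\rho_g(a)=k$ and $\rho_g(b)=l$. By Lemma~\ref{lem:sprout}, $a$ and $b$ have invariant types. Let $A$ witness~\eqref{eq:wb} for $a,b$, as well as Lemma~\ref{lem:sprout} for $a$ and for $b$. Suppose that $k'\equiv_\U k$, $l'\equiv_\U l$ and $k'l'\equiv_A kl$, and choose $a',b'$ with $a'b'k'l'\equiv_A abkl$. Then $a'\equiv_\U a$ and $b'\equiv_\U b$. By~\eqref{eq:wb} we get $a'b'\equiv_\U ab$, so $k'l'\equiv_\U kl$.
\end{proof}

To apply the theorem we need to know $O_g$. In a cone-expansion, the tree adds only colours to the given relations.

\begin{pr}\label{pr:Og}
In a cone-expansion, $O_g$ has the same $\emptyset$-definable relations as its reduct $O_g^-$ to
\begin{enumerate}
\item the relations induced by the $R_j(g;x)$, and
\item for each sentence $\sigma$, the unary predicate which holds of an open cone $K$ iff the substructure $K$ satisfies $\sigma$.
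\end{enumerate}
\end{pr}
\begin{proof}
Consider the finite partial injections $f$ of $\U$ with the following properties. The map $f$ fixes the points of its domain outside $\{x\mid x>g\}$, and sends the others into this set. It induces a partial elementary map $\bar f$ of $O_g^-$. On each cone $K$ in the domain of $\bar f$, it is a partial elementary map from $K$ to $\bar f(K)$.

Such maps preserve the formulas $R_j(g;x)$ by the condition on $\bar f$. They preserve $z<x$ and $R_j(z;x)$ for $z>g$, since these can only hold within one open cone above $g$. The remaining atomic formulas in $<$ and the $R_j$ are preserved as in the proof of Proposition~\ref{pr:cone}. The structure $O_g^-$ and all cones are $\omega$-saturated, and cones with the same type in $O_g^-$ are elementarily equivalent. So these maps form a back-and-forth system: first extend $\bar f$ if needed, then extend $f$ within a cone. For the same reason, every finite partial elementary map of $O_g^-$ is of the form $\bar f$. Therefore the type of a tuple in $O_g^-$ determines its type over $g$, and compactness finishes the proof.
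\end{proof}

\begin{co}\label{co:wb}
Every coloured meet-tree is weakly binary. So is every binary cone-expansion of $\DMT$, as first proved in~\cite{men}.
\end{co}
\begin{proof}
It suffices to see that types in $O_g$ are determined by their subtypes in at most two variables, since then~\eqref{eq:wb} holds in $O_g$ with $A=\emptyset$. In the first case $O_g$ is a unary structure, by Proposition~\ref{pr:Og}. In the second, let $k,k'$ be tuples of distinct cones with $k_ik_j\equiv_g k_i'k_j'$ for all $i,j$. Choose $a_i\in k_i$ and $a_i'\in k_i'$ with $a_i\equiv_g a_i'$. The tuples $ga$ and $ga'$ are closed under meets and have the same quantifier-free type in the language of~\cite{men}. By quantifier elimination, $k\equiv_g k'$.
\end{proof}

\begin{eg}\label{eg:S}
Any theory with infinite models may occur on the open cones of a dense meet-tree. Let $S$ be an infinite relational structure, and fix $0\in S$. Order by extension the functions $f\colon\mathbb Q_{<q}\to S$, for $q\in\mathbb Q$, which take the value $0$ at all but finitely many places. This is a dense meet-tree. The open cones above $f$ are indexed by the value taken at $q$, so we may copy the relations of $S$ onto them. All open cones of the resulting cone-expansion are isomorphic. By Proposition~\ref{pr:Og}, in its monster model each $O_g$ is elementarily equivalent to $S$, with no further structure.

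If $S$ is itself a dense meet-tree, we obtain a weakly binary theory in which no $O_g$ is binary. If $S$ is an algebraically closed field, the theory is not weakly binary: for $a,b$ algebraically independent over $O_g$, the left-hand side of~\eqref{eq:wb} is consistent with $x+y=u$ for some $u\in O_g$.
\end{eg}

\begin{eg}
Separation cannot be omitted from Theorem~\ref{thm:wb}. Consider the Rado meet-tree~\cite{krr}, the Fra\"iss\'e limit of the finite meet-trees carrying an arbitrary graph. Each $O_g$ is a pure set, because distinct cones have representatives with no edges among themselves or to $g$. Take incomparable $a,b$ in the same new open cone above $g$, neither having an edge to $\U$. Their types are invariant, but for no $A$ does the left-hand side of~\eqref{eq:wb} decide all edges between $a\meet b$ and $\U$.

On the other hand, weak binarity does not imply separation, as the ordered random graph shows. We do not classify the weakly binary expansions which are not separated.
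\end{eg}

\section{The domination monoid: separated expansions}\label{sec:dom}
Lemma~\ref{lem:sprout} takes care of the sites $s(g)$, so it remains to study grafts. Call a graft \emph{invariant} iff it is the site of a point with invariant type. We first show that such a graft lies on a definable chain, even when it lies beyond the end of a branch of $\U$. On that chain it becomes an interval type, a notion used for coloured orders in~\cite{mt}.

\begin{lemma}\label{lem:spine}
Let $s$ be an invariant graft. There are a definable ideal $\Lambda$ and a point $e\in\Lambda\cap Z_s$ with invariant type such that, for all $x\in\N$,
\begin{enumerate}
\item $\pi(x)=\max\{l\in\Lambda\mid l\le x\}$ exists, and
\item $x\in Z_s$ if and only if $\pi(x)$ and $e$ lie in the same definable final segments of $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b\in Z_s$ have $A$-invariant type. We first find $\Lambda$ satisfying~(1) and such that $\pi(b)\notin\U$. If $b\meet d\notin\U$ for some $d\in\U$, take $\Lambda=\{x\mid x\le d\}$.

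Otherwise, let $C=\{c\in\U\mid c<b\}$, so that $b\meet d\in C$ for all $d\in\U$. If $C$ had a maximum $g$, then $b$ would lie in a new open cone above $g$, and $s$ would not be a graft. If $C$ had an upper bound $d\in\U$, then $b\meet d$ would be its maximum. So $C$ is unbounded in $\U$, and by saturation it has no small cofinal subset.

For $c\in C$, the realisations of $\tp(c/A)$ in $\U$ all lie in $C$, hence are pairwise comparable. By compactness $c$ lies in an $A$-definable chain, hence in an $A$-definable ideal. If no $A$-definable ideal contained $C$, then choosing a point of $C$ outside each of them would produce a small cofinal subset of $C$. So some $A$-definable ideal $\Lambda$ contains $C$, and $\Lambda(\U)=C$ by unboundedness. For $x\in\U$ the maximum in~(1) exists and equals $x\meet b$. By elementarity it exists for all $x\in\N$. Since $\pi(b)$ is an upper bound of $C$, it is not in $\U$.

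Next we check that $\pi(x)\notin\U$ implies $s(x)=s(\pi(x))$. Otherwise some definable filter $F$ contains $x$ but not $\pi(x)$, so $F$ is contained in the open cone $K$ of $x$ above $\pi(x)$. The cone $K$ is disjoint from $\Lambda$, because $l\in K\cap\Lambda$ would give $\pi(x)<l\meet x\in\Lambda$. So $\pi$ is constant on $K$. Taking $f\in F(\U)$, we get $\pi(x)=\pi(f)\in\U$, a contradiction.

Thus $e=\pi(b)$ lies in $Z_s$, and its type is invariant. The preimage under $\pi$ of a nonempty final segment of $\Lambda$ is its upward closure, a filter. This gives the forward direction of~(2). For the converse, every filter meets $\Lambda$ in a final segment, so $s(\pi(x))=s(e)=s$. Hence $\pi(x)\notin\U$, and $s(x)=s$ by the previous paragraph.
\end{proof}

\begin{defin}
A subset of $\U$ is \emph{$\bigvee$-definable} iff it is the union of a small family of definable subsets of $\U$. Let $X$ be the disjoint union of the set of nonprincipal $\bigvee$-definable ideals of $\U$ and the set of nonprincipal $\bigvee$-definable filters of $\U$. For an ideal $I$ and a filter $D$ of $\U$, and with $F$ ranging over definable filters, put
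\[s_I=\{F\mid F\cap I\ne\emptyset\},\qquad s_D=\{F\mid F\supseteq D\}.\]
\end{defin}

In the setting of Lemma~\ref{lem:spine}, let $\Gamma_{\mathrm{in}}(z)$ consist of the formulas $z\in E$ for $E$ a definable initial segment of $\Lambda$ containing $e$. Define $\Gamma_{\mathrm{fin}}(z)$ in the same way with final segments. So $x\in Z_s$ iff $\pi(x)\models\Gamma_{\mathrm{in}}\cup\Gamma_{\mathrm{fin}}$.

\begin{lemma}\label{lem:small}
One of $\Gamma_{\mathrm{in}}$, $\Gamma_{\mathrm{fin}}$ is equivalent to a small subset of itself. Moreover, $s$ is $s_I$ for an ideal $I\in X$, or $s_D$ for a filter $D\in X$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be $A$-definable and $\tp(e/\U)$ be $A$-invariant. Put $C=\{l\in\Lambda(\U)\mid l<e\}$ and $C'=\Lambda(\U)\setminus C$. We claim that $C$ or $C'$ is a union of $A$-definable sets. If not, some $c\in C$ lies in no $A$-definable subset of $C$, and some $c'\in C'$ in no $A$-definable subset of $C'$. By invariance and saturation, $\tp_x(c/A)\cup\tp_y(c'/A)\vdash x<y$. So there are $A$-definable subsets $P\ni c$ and $P'\ni c'$ of $\Lambda$ with $P<P'$. But $P$ meets $C'$ and $P'$ meets $C$, which is absurd.

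There are now four cases. We treat two, the other two being their mirror images.
\begin{enumerate}
\item Suppose $C=E(\U)$ for a definable $E$ containing $e$. Every definable initial segment containing $e$ contains $C$, hence $E$. So $\Gamma_{\mathrm{in}}$ is equivalent to $z\in E$. A definable final segment containing $e$ meets $E$, hence meets $C$.
\item Suppose $C$ is $\bigvee$-definable but not definable. Write $C$ as a small union of definable sets. None of them is cofinal in $C$, so $C$ has a small cofinal subset $C_0$. A definable final segment containing $e$ contains $C'$, and since $C'$ is not definable it also meets $C$. So $\Gamma_{\mathrm{fin}}$ is equivalent to $\{z\in\Lambda\wedge z\ge c\mid c\in C_0\}$.
\end{enumerate}
In both cases a definable final segment contains $e$ iff it meets $C$. Hence $C\ne\emptyset$ and $s=s_C$. The ideal $C$ has no maximum, as $s$ is a graft.

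In the remaining cases, either $C'=E(\U)$ for a definable $E$ containing $e$, or $C'$ is $\bigvee$-definable but not definable. Reversing the order of $\Lambda$, we find that $\Gamma_{\mathrm{fin}}$ or $\Gamma_{\mathrm{in}}$ is equivalent to a small subset, and that a definable initial segment contains $e$ iff it meets $C'$. Thus $C'\neq\emptyset$, and a definable filter contains $e$ iff it contains $C'$. So $s=s_D$, where $D$ is the upward closure of $C'$ in $\U$. This filter is $\bigvee$-definable, and it has no minimum because $s$ is a graft.
\end{proof}

\begin{pr}\label{pr:X}
The assignments $I\mapsto s_I$ and $D\mapsto s_D$ form a bijection from $X$ to the set of invariant grafts.
\end{pr}
\begin{proof}
Finitely many of the conditions expressing $s(x)=s_I$ are satisfied by any large enough element of $I$. Finitely many of those expressing $s(x)=s_D$ are satisfied by any small enough element of $D$. So $s_I$ and $s_D$ are sites.

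We recover $I$ as $\{c\in\U\mid G_c\in s_I\}$, and $D$ as $\U\cap\bigcap s_D$. For the latter, if $u\in\U\setminus D$ and $d\in D$, then by Lemma~\ref{lem:filters} the open cone of $d$ above $u\meet d$ contains $D$, and it omits $u$. Applied to a site $s(g)$, these two operations return a principal ideal and a principal filter. So $s_I$ and $s_D$ are grafts.

Let $s$ be one of them and $b\in Z_s$. By Lemma~\ref{lem:graftsep}, $\tp(b/\U)$ is implied by a small subset together with the conditions expressing $s(x)=s$. By $\bigvee$-definability, the set of these conditions is fixed by some $\Aut(\U/A)$. So $\tp(b/\U)$ is invariant.

Surjectivity is Lemma~\ref{lem:small}, and it remains to exclude $s_I=s_D$. If this held, $I$ would be the set of lower bounds of $D$, and would be disjoint from $D$ since $D$ has no minimum. Fix $d\in D$. By Lemma~\ref{lem:filters}, the definable set $\{c\in\U\mid c\le d\}$ is the disjoint union of the $\bigvee$-definable sets $I$ and $\{c\in D\mid c\le d\}$. By saturation both are definable, hence so is $D$. But then $D\in s_D\setminus s_I$.
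\end{proof}

\begin{pr}\label{pr:graft}
If $s$ is an invariant graft, then the global types of nonempty tuples from $Z_s$ are all invariant, and all domination-equivalent.
\end{pr}
\begin{proof}
Every type dominates its $1$-subtypes. So, by Lemma~\ref{lem:basic}, it suffices to show $\tp(a/\U)\doms\tp(c/\U)$ for every point $a\in Z_s$ and every nonempty tuple $c$ from $Z_s$. Assume that $\Gamma_{\mathrm{fin}}$ is equivalent to a small subset. In the other case of Lemma~\ref{lem:small}, reverse the order of $\Lambda$ in what follows.

Let $m(y)=\max_j\pi(y_j)$. We claim that $\tp_x(a/\U)\cup\tp_y(c/\U)\cup\{m(y)\le\pi(x)\}$ is consistent. Otherwise there is a definable $P\ni a$ with $\pi(P)<m(c)$. The downward closure of $\pi(P)$ is then a definable initial segment of $\Lambda$ containing $\pi(a)$ but not $m(c)$. This is impossible, as both points satisfy $\Gamma_{\mathrm{in}}\cup\Gamma_{\mathrm{fin}}$.

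We may therefore assume $m(c)\le\pi(a)$. Let $A$ be as in Lemma~\ref{lem:graftsep}, and let it also contain parameters for $\Lambda$ and for a small equivalent of $\Gamma_{\mathrm{fin}}$. Suppose $c'\equiv_{Aa}c$. Each $\pi(c_j')$ satisfies $\Gamma_{\mathrm{fin}}$ by the choice of $A$, and satisfies $\Gamma_{\mathrm{in}}$ because $\pi(c'_j)\le\pi(a)$. So $c'$ is a tuple from $Z_s$, and $c'\equiv_\U c$. Thus $a\rhd c$.
\end{proof}

Below, $\pfin(X)$ is the set of finite subsets of $X$, with inclusion and union. A direct sum consists of the families in which almost every entry is the least element, with coordinatewise structure.

\begin{thm}\label{thm:dom}
Let $T$ be a separated expansion of a meet-tree. Then, as posets,
\[\Inv(\U)\cong\pfin(X)\oplus\bigoplus_{g\in\U}\Inv(O_g).\]
The domination monoid of $\U$ is well-defined if and only if that of every $O_g$ is. In this case the isomorphism is one of ordered monoids.
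\end{thm}
\begin{proof}
We first show that $p\doms q$ if and only if $p^s\doms q^s$ for all sites $s$. Suppose that $A$ witnesses $a\rhd b$, with $a\models p$ and $b\models q$. Fix $s$ and write $a=a^sa'$ and $b=b^sb'$. By Theorem~\ref{thm:sep} and compactness, there is a small $A'$ such that
\[\tp(a^sb^s/A')\cup\tp(a'b'/\U)\vdash\tp(ab/A).\]
If $c\equiv_{A'a^s}b^s$, then $cb'\equiv_{Aa}b$, so $cb'\equiv_\U b$ and $c\equiv_\U b^s$. Thus $a^s\rhd b^s$. Conversely, choose for each $s$ realisations $a^s\rhd b^s$ of $p^s$ and $q^s$. By Theorem~\ref{thm:sep}, their concatenations $a,b$ realise $p,q$, and $a\rhd b$.

Identify $X$ with the set of invariant grafts, by Proposition~\ref{pr:X}. For $p=\tp(a/\U)$ invariant, let $X_p\subseteq X$ be the set of grafts among its sites, and let $p_g=\tp(\rho_g(a^{s(g)})/O_g)$. A realised type dominates only realised types. So the first paragraph, together with Proposition~\ref{pr:graft}, Lemma~\ref{lem:sprout} and Remark~\ref{rem:translate}, gives
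\[p\doms q\iff X_p\supseteq X_q\text{ and }p_g\doms q_g\text{ for all }g\in\U.\]
Hence sending $p$ to $X_p$ and the classes of the $p_g$ induces an embedding of posets.

To see that it is onto, take finitely many invariant grafts and, for finitely many $g$, a tuple of new open cones above $g$ with invariant type. Choose a point of $Z_s$ for each of these grafts, and a point in each of these cones. The type $p$ of the resulting tuple has the prescribed $X_p$ and $p_g$. Every $p^s$ is invariant, by Proposition~\ref{pr:graft} and Lemma~\ref{lem:sprout}. So $p$ is invariant, by Theorem~\ref{thm:sep}.

Finally, $\otimes$ commutes with passing to subtuples and with definable maps. Therefore $X_{p\otimes q}=X_p\cup X_q$ and $(p\otimes q)_g=p_g\otimes q_g$. As every invariant type over $O_g$ is some $p_g$, up to realised coordinates, the remaining statements follow from the displayed equivalence.
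\end{proof}

\begin{co}
The isomorphism of Theorem~\ref{thm:dom} is one of ordered monoids in every binary cone-expansion of $\DMT$, with or without unary predicates. In every coloured meet-tree,
\[\Inv(\U)\cong\pfin(X)\oplus\bigoplus_{(g,\tau)}\mathbb N,\]
where $g$ ranges over $\U$, and $\tau$ over the complete theories which hold in infinitely many open cones above $g$.
\end{co}
\begin{proof}
In both cases the monoid is well-defined, by Corollary~\ref{co:wb} and Fact~\ref{fact:wd}. In a coloured meet-tree, $O_g$ is a unary structure whose nonalgebraic $1$-types over $\emptyset$ correspond to the theories $\tau$. In a unary structure, $k\rhd l$ holds iff every nonrealised coordinate of $l$ occurs in $k$, since any other one could be moved into $O_g$ without changing the type of $l$ over $k$ and a given small set. So the class of a type is given by its number of distinct nonrealised coordinates of each type $\tau$. These numbers add under $\otimes$.
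\end{proof}

\begin{eg}
In $\DMT$, the definable members of $X$ are the ideals $\{x\mid x<g\}$, the open cones, and the whole tree. The others are generated by small chains, and we recover the set $X$ of~\cite{men}. That paper gives two colourings for which invariance is lost in the reduct, and both are accounted for by new definable members of $X$. A predicate for a branch contributes an ideal. A predicate for a bounded chain with no supremum contributes the ideal it generates and the filter of its upper bounds.

In Example~\ref{eg:S}, taking for $S$ an algebraically closed field gives the monoid $\pfin(X)\oplus\bigoplus_{g}\mathbb N$ in a theory which is not weakly binary. Taking a model of the theory of~\cite[Proposition~2.3]{prod}, whose domination monoid is not well-defined, gives a cone-expansion of $\DMT$ with the same defect.
\end{eg}

\section{The domination monoid: monadic NIP}\label{sec:mnip}
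We now forget the tree and assume that $T$ is \emph{monadically NIP}: all expansions of its models by unary predicates are NIP. This property passes to reducts, and coloured meet-trees have it by~\cite[Proposition~4.7]{simon}.

\begin{fact}[\cite{bl}]\label{fact:bl}
A monadically NIP theory has the following properties.
\begin{enumerate}
\item \emph{Dp-minimality}: if two sequences are mutually indiscernible over $B$ and $c$ is a single point, then one of them is indiscernible over $Bc$.
\item \emph{Endless indiscernible triviality}: an indiscernible sequence indexed by $\mathbb Z$ which is indiscernible over each element of a set $B$ is indiscernible over $B$.
\end{enumerate}
\end{fact}

We use two standard facts about a small model $M\prec\U$. First, $\tp(c/\U)$ is $M$-invariant iff every $M$-indiscernible sequence of tuples of $\U$, indexed by $\mathbb Z$, is $Mc$-indiscernible. Second, an $M$-invariant type is determined, among such types, by its restriction to any set $A\supseteq M$ realising all types over $M$. We call such an $A$ \emph{full}; small ones exist as $\kappa$ is a strong limit. Recall also that in an NIP theory an invariant type is \emph{generically stable} iff it commutes with itself~\cite[Theorem~2.29]{guide}.

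The next two lemmas follow the arguments of~\cite[Propositions~3.1 and~5.3]{las}.

\begin{lemma}\label{lem:mwb}
$T$ is weakly binary.
\end{lemma}
\begin{proof}
Let $p,q$ be $M$-invariant, $a\models p$ and $b\models q$. An $M$-indiscernible sequence in $\U$ indexed by $\mathbb Z$ is indiscernible over $Ma$ and over $Mb$, hence over $Mab$. So all completions of $p(x)\cup q(y)$ are $M$-invariant, and any full $A$ witnesses~\eqref{eq:wb}.
\end{proof}

\begin{lemma}\label{lem:dich}
If $p=\tp(a/\U)$ is invariant and $c$ is a single point, then $a\free c$ or $a\rhd c$.
\end{lemma}
\begin{proof}
Suppose that $a\free c$ fails. Choose $M$ such that $p$ is $M$-invariant and $a$ does not realise $p\mid Mc$. Let $a^0=a$, and let $a^i\models p\mid\U ca^{<i}$ for $0<i<\omega$. This is a Morley sequence of $p$ over $\U$, and it is not $Mc$-indiscernible. Any $M$-indiscernible sequence in $\U$ is mutually indiscernible with it over $M$, hence is $Mc$-indiscernible by dp-minimality. So $\tp(c/\U)$ is $M$-invariant. The same argument applies to every $c'\equiv_{Ma}c$, so any full $A$ witnesses $a\rhd c$.
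\end{proof}

\begin{lemma}\label{lem:triv}
Let $a\models p_0\otimes\dots\otimes p_{n-1}$ and $c\models q$, where $q$ and the $p_i$ are invariant $1$-types. If, for every $i$, the type $q$ commutes with $p_i$ and $a_i\free c$, then $a\free c$.
\end{lemma}
\begin{proof}
Let $M$ be any small model over which all these types are invariant. Choose in $\U$ a Morley sequence $(c_j)_{j<0}$ of $q$ over $M$. Let $c_0=c$, and let $c_j\models q\mid\U ac_{<j}$ for $j>0$. By commutation $c\free a_i$, so $(c_j)_{j\ge0}$ is a Morley sequence of $q$ over $\U a_i$. By commutation again, $a_i\models p_i\mid\U c_{\ge0}$. Hence the $M$-indiscernible sequence $(c_j)_{j\in\mathbb Z}$ is indiscernible over each $Ma_i$, and so over $Ma$ by Fact~\ref{fact:bl}. In particular $c\equiv_{Ma}c_1\models q\mid Ma$. As $M$ may be taken arbitrarily large, $c\free a$. Since $q$ commutes with the product of the $p_i$, we have $a\free c$.
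\end{proof}

\begin{thm}\label{thm:mnip}
Let $T$ be monadically NIP. Every invariant type is domination-equivalent to a product of some of its $1$-subtypes, and there is an isomorphism of ordered monoids
\[\Inv(\U)\cong\pfin(X)\oplus\bigoplus_Y\mathbb N.\]
Here $Y$ is the set of classes of nonrealised generically stable $1$-types, and $X$ now denotes the set of classes of the other nonrealised invariant $1$-types.
\end{thm}
\begin{proof}
The monoid is well-defined by Lemma~\ref{lem:mwb} and Fact~\ref{fact:wd}. Let $b$ have invariant type, and let $a$ be a shortest subtuple with $a\rhd b$. If $a_{\ne i}\rhd a_i$ for some $i$, then $a_{\neq i}\rhd a\rhd b$ by Lemma~\ref{lem:basic}, against minimality. So Lemma~\ref{lem:dich} gives $a_{\ne i}\free a_i$, and in particular $a_{<i}\free a_i$, for all $i$. Hence $\tp(b/\U)\domeq\tp(a/\U)=\bigotimes_i\tp(a_i/\U)$.

Suppose that invariant $1$-types $p,q$ are not weakly orthogonal. Then they have realisations for which $a\free c$ fails, so $p\doms q$ by Lemma~\ref{lem:dich}. By symmetry $p\domeq q$. Thus inequivalent $1$-types are weakly orthogonal, and the monoid is commutative.

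Suppose that an invariant $1$-type $p$ is not generically stable. Then there are $a,c\models p$ such that $c\free a$ holds and $a\free c$ fails. So $a\rhd c$, hence $a\rhd ca$ by Lemma~\ref{lem:basic}, and $p\domeq p^{(2)}$.

Choose a representative for each class of nonrealised invariant $1$-types, generically stable whenever possible. So far, every invariant type is equivalent to a finite product $\bigotimes_p p^{(n_p)}$ of representatives, with $n_p\le1$ unless $p$ is generically stable. It remains to show that, if this product dominates another such product $\bigotimes_p p^{(m_p)}$, then $m_q\le n_q$ for all $q$. This will also show that the classes in $Y$ are not idempotent, so that $X\cap Y=\emptyset$.

Assume $m_q>n_q$. Then $n_q=0$ or $q$ is generically stable, so $q$ commutes with every factor of the first product. Let $a$ realise that product, and let $c\models q^{(m_q)}$ be such that $a\rhd c$. For each $j$, Lemma~\ref{lem:basic}(2) shows that $a\free c_j$ fails. By Lemma~\ref{lem:triv}, there is $i(j)$ such that $a_{i(j)}\free c_j$ fails. By weak orthogonality, $a_{i(j)}$ is one of the $n_q$ coordinates of $a$ realising $q$. Hence $n_q>0$, the type $q$ is generically stable, and $i(j)=i(k)$ for some $j\ne k$. The relation $\free$ is symmetric on realisations of $q$, so Lemma~\ref{lem:dich} gives $c_j\rhd a_{i(j)}\rhd c_k$. But $c_j\free c_k$ and $c_k\notin\U$, contradicting Lemma~\ref{lem:basic}(2).
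\end{proof}

\end{document}
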